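# On the Miura map and all local Hamiltonian structures of the KP and modified KP hierarchies, with and without dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all local Hamiltonian structures, of any differential order, of the dispersionless KP and modified KP hierarchies and of their dispersive versions. The Miura map is canonical for every structure of the modified hierarchy. With dispersion, it reaches every structure of KP. Without dispersion, it reaches exactly those of Dubrovin–Novikov type, and it misses a family of structures of unbounded order.

## I. Introduction

The KP hierarchy is the image of the modified KP (mKP) hierarchy under a Miura map, and the same holds for their dispersionless limits dKP and dmKP. A basic question is whether this map respects Poisson brackets. Kupershmidt [2] proved this for the first Hamiltonian structures of mKP and KP, and Shaw and Tu [3] for the second. Oevel and Strampp [4] treated the constrained hierarchies. Chang and Tu [1] proved that the dispersionless Miura map is canonical for the first and second structures of dmKP and dKP.

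These hierarchies have many more than two structures. Without dispersion, Li [5] constructed an infinite sequence of compatible brackets, the first three of which restrict to dmKP. Pavlov [6] described infinitely many local structures of Dubrovin–Novikov (DN) type for the Benney and Kupershmidt chains and studied their behaviour under Miura maps. For KP there is a Hamiltonian pair for each power of the Lax operator [7]. There is also a family depending on a complex power $q$, due to Figueroa-O'Farrill, Mas and Ramos [8] and to Khesin and Zakharevich [9]. These works construct structures, and we know of no result that determines all of them.

Here we find every Poisson bracket with differential polynomial coefficients that is preserved by one of the four hierarchies. Let $\epsilon$ be the dispersion parameter. A structure of KP or dKP is labelled by a Laurent series $f$ of degree at most two and a number $\kappa^2$. A structure of the modified hierarchy is labelled by such an $f$ and a number $c$. The Miura map is canonical for all of them, and it acts by
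$$(f,c)\longmapsto(f,\ \kappa^2=\epsilon^2c^2).$$
It is therefore onto for $\epsilon\ne0$ but not for $\epsilon=0$. The canonicity theorem of [1] is the case $\epsilon=c=0$ with $f=1$ or $f=z$. Many individual members of our list are known. To our knowledge, the new points are its completeness, the action of the Miura map on the whole list, and the dKP structures that have no lift.

We use the $r$-matrix method of Semenov-Tian-Shansky [10] and the symbolic calculus of Gel'fand and Dickey [11]. Equation (4.1) below plays the role of Tsarev's equations for a metric [12], and the bivector $E$ is modelled on the fusion term of [13].

Section II fixes notation. Section III constructs invariant bivectors and computes their Miura images. Section IV shows that there are no others. Section V imposes the Jacobi identity and proves the main theorem. Section VI lists open problems.

## II. Background materials

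### A. The hierarchies

Write $\partial=\partial_X$, also denoted by a prime, and fix $\epsilon\in\mathbb C$. On the space $\mathfrak g$ of Laurent series in $P^{-1}$ put
$$A\circ B=\sum_{n\ge0}\frac{\epsilon^n}{n!}\,\partial_P^nA\;\partial^nB,\qquad [A,B]=\frac{A\circ B-B\circ A}{\epsilon}.$$
For $\epsilon\neq0$ these are pseudo-differential operators with $P=\epsilon\partial$. For $\epsilon=0$ the bracket is $A_PB_X-A_XB_P$. Our operations are coefficientwise polynomial in $\epsilon$, so identities proved for $\epsilon\ne0$ also hold at $\epsilon=0$.

Let res be the coefficient of $P^{-1}$. The pairing $\langle A,B\rangle=\int\operatorname{res}(A\circ B)$ is symmetric, and $\omega(A,B,C)=\langle A,[B,C]\rangle$ is alternating. Let $\mathcal P$ denote the polynomials in $P$.

For $m\in\{0,1\}$, let $\mathfrak g_+$ and $\mathfrak g_-$ be the subalgebras of series with powers $\ge m$ and $<m$. Then $\mathfrak g_+^\perp=P^{-m}\circ\mathcal P$, and $\mathfrak g_-^\perp$ consists of the series with powers $<-m$. We write
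$$A=A_++A_-=A^++A^-,\qquad A_\pm\in\mathfrak g_\pm,\quad A^\pm\in\mathfrak g_\pm^\perp .$$
The hierarchies are
$$L=P+\sum_{i\ge1-m}u_iP^{-i},\qquad \partial_nL=[B_n,L],\qquad B_n=(L^n)_+ .$$
For $m=0$ this is KP or dKP, and we also write $L=\lambda$. For $m=1$ it is mKP or dmKP, and we write $L=\mu$ and $p=u_0$.

Let $S=\exp(\operatorname{ad}\phi)$ with $\phi'=p$. This automorphism sends $P$ to $P-p$. It preserves the pairing, $\mathcal P$, and the series with only negative powers. The **Miura map** is $G:\mu\mapsto\lambda=S\mu$.

### B. Hamiltonian structures

Let $\mathcal V$ be the algebra of differential polynomials in the $u_i$ over $\mathbb C$. Tangent vectors lie in $\mathfrak g_-$, and covectors are finite sums $A=\sum_lP^{l-1}\circ a_l\in\mathfrak g_+^\perp$.

A **local bivector** is a skew-adjoint matrix $H=(H_{il})$ of differential operators over $\mathcal V$, acting by $\delta u_i=\sum_lH_{il}a_l$. The orders of the entries need not be bounded. It is **invariant** if
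$$(\partial_n-F_n)H=H(\partial_n+F_n^\dagger)\quad\text{for all }n,$$
where $F_n$ is the linearization of the $n$th flow. It is **Poisson** if
$$\sum_{\rm cyc}\delta_3\langle A_1,HA_2\rangle=0$$
for all covectors $A_i$ independent of $L$, where $\delta_i$ is the variation along $HA_i$.

A **Hamiltonian structure** is an invariant Poisson local bivector. This includes every local Poisson bracket over $\mathcal V$ for which the flows are Hamiltonian.

After polarization, an identity between local functionals can be tested on exponentials $\exp(\xi_\alpha X)$, where $\sum\xi_\alpha=0$ and no nonempty proper subsum vanishes. There $\partial^{-1}$ is division by a subsum. We may therefore use it as a skew-adjoint inverse of $\partial$ in intermediate steps.

We give $P$ **weight** 1 and $u_i^{(l)}$ weight $i+1$. The **differential degree** counts $X$-derivatives. A matrix $H$ has **type** $(j,s)$ if each $H_{il}$ has weight $i+l+j-1$ and differential degree $s$. DN type means differential degree one.

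## III. Invariant bivectors and the Miura map

Define
$$DA=[L,A],\qquad \Lambda A=\tfrac12(L\circ A+A\circ L),\qquad \mathcal YA=(DA)^+ .$$
The operators $D$ and $\Lambda$ commute. The operator $\Lambda$ is symmetric and has a local inverse. The operator $D$ is skew, and its matrix is triangular with $\partial$ on the diagonal, so it is invertible over $\mathcal V((\partial^{-1}))$. On covectors, $\mathcal Y$ is minus the adjoint of $D|_{\mathfrak g_-}$. Hence every bivector is uniquely of the form
$$H=D\,T\,\mathcal Y,\qquad T:\mathfrak g_+^\perp\to\mathfrak g/\mathfrak g_+\cong\mathfrak g_- ,$$
where $T$ is a skew matrix of pseudo-differential operators.

The derivation $\nabla_n=\partial_n-\operatorname{ad}B_n$ kills $L$, so it commutes with $D$ and $\Lambda$. It preserves $\mathfrak g_+$ and $\mathfrak g_+^\perp$.

**Lemma 1.** *$H$ is invariant if and only if $T$ commutes with every $\nabla_n$.*

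*Proof.* If $\delta L=D\zeta$ with $\zeta\in\mathfrak g_-$, then $\delta B_n=[B_n,\zeta]_+$. Therefore $(\partial_n-F_n)D\zeta=D(\nabla_n\zeta)_-$. The adjoint identity is $\mathcal Y(\partial_n+F_n^\dagger)=\nabla_n\mathcal Y$. Now cancel $D$ and $\mathcal Y$. □

For $m=1$ and $Y\in\mathfrak g_+^\perp$ put
$$\mathcal EY=2\eta+\epsilon\,(Y_{\ge0}-Y_{<0}),\qquad \eta=\partial^{-1}\operatorname{res}Y .$$

**Lemma 2.** *The operator $\mathcal E$ is skew, and modulo $\mathfrak g_+$ it commutes with $\operatorname{ad}\mathfrak g_+$. Moreover*
$$\sum_{\rm cyc}\omega(Y_1,\mathcal EY_2,\mathcal EY_3)=-\epsilon^2\omega(Y_1,Y_2,Y_3).$$

*Proof.* Let $\epsilon\neq0$. Since $Y_{<0}=P^{-1}\circ\eta'$, we have $Y=Y^{\rm I}+Y^{\rm II}$ with
$$Y^{\rm I}=Y_{\ge0}+\eta/\epsilon\in\mathcal P,\qquad Y^{\rm II}=-\epsilon^{-1}P^{-1}\circ\eta\circ P\in P^{-1}\circ\mathcal P\circ P .$$
Then $\mathcal EY=\epsilon(Y^{\rm I}-Y^{\rm II})$. Both subalgebras are isotropic, which gives skewness. As $\partial$ is invertible, their intersection is $\mathfrak g_+$. The decomposition is thus unique modulo $\mathfrak g_+$, which gives the second claim.

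Finally, expand both sides of the identity into components. Terms whose three components lie in one subalgebra vanish. Every other term acquires on the left the factor $\epsilon^2(1-1-1)$. □

Let $\mathcal R$ be the space of series
$$r(z,k)=\frac{f(z)}k+r_+(z,k),\qquad f\in z^2\mathbb C[[z^{-1}]],\quad r_+\in k\,\mathbb C[k^2]((z^{-1})).$$
For $r\in\mathcal R$ define
$$H_rA=D\big(r(\Lambda,D)\,\mathcal YA\big)_-,\qquad EA=D(\mathcal E\mathcal YA)_- .\tag{3.1}$$
We write $H_r=\Theta_r$ for $m=0$ and $H_r=J_r$ for $m=1$. The bivector $E$ is defined only for $m=1$.

**Lemma 3.** *$H_r$ and $E$ are invariant local bivectors.*

*Proof.* Skewness and invariance follow from Lemmas 1 and 2 and the oddness of $r$ in $k$. The contribution of $r_+$ is local. So is $E$, because $D\eta$ contains only derivatives of $\eta$.

For the pole, put $Y=\mathcal YA$. Then $D^{-1}Y=A+N$, where $N=\sum_{i>m}N_iP^{-i}$ solves $DN=-(DA)^-$. Hence
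$$H_{f/k}A=f(\Lambda)Y-D\big(f(\Lambda)(A+N)\big)_+ .\tag{3.2}$$
If $m=1$, then $N$ drops out, because $\deg f\le2$. If $m=0$, then $N_1=-\partial^{-1}\operatorname{res}[L,A]$ is local, since the residue of a commutator is a total derivative. Consequently $N_2'$ is local. The only other contribution of $N$ is a constant multiple of $DN_2$, which contains only derivatives of $N_2$. □

At $\epsilon=0$, formula (3.2) with $f=1,z$ gives the structures $\Theta^{(1)},\Theta^{(2)},J^{(1)},J^{(2)}$ of [1].

The Hamiltonians are the usual ones. For a polynomial $h(z)$, the functional $\int\operatorname{res}h(L)$ has differential $A=h_z(L)^+$, and $\mathcal YA=0$. We may take $N=h_z(L)^-$ in (3.2). For $m=0$ its coefficient $N_1$ agrees with the local one, because both vanish at $L=P$. Thus
$$H_rA=\big[(fh_z)(L)_+,L\big],\qquad EA=0 .$$
If $f\ne0$, the choice $h_z=(z^n/f)_{\ge0}$ gives the $n$th flow, up to a multiple of $\partial_X$ when $\deg f=2$.

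**Theorem 4.** *Let $G'$ be the linearization of the Miura map. For all $r\in\mathcal R$ and $c\in\mathbb C$,*
$$G'(J_r+cE)\,G'^\dagger=\Theta_r .$$

*Proof.* Let $\zeta\in\mathfrak g_-$, and let $\zeta_0$ be its coefficient of $P^0$. The variation $\delta\mu=D\zeta$ has $\delta p=\zeta_0'$. Hence
$$G'D\zeta=SD\zeta+[\zeta_0,\lambda]=D(S\zeta)_{<0}.$$
Taking adjoints gives $\mathcal Y(G'^\dagger A)=S^{-1}\mathcal YA$, which lies in $\mathcal P$. On $\mathcal P$ the operator $\mathcal E$ is multiplication by $\epsilon$, so it contributes nothing to $(S\zeta)_{<0}$. Since $S$ intertwines the operators $\Lambda,D$ of $\mu$ with those of $\lambda$, what remains is $D(r(\Lambda,D)\mathcal YA)_{<0}$. □

## IV. Classification of invariant bivectors

We now show that (3.1) gives all invariant local bivectors. In Lemmas 5–9 we take $\epsilon=0$, and $\equiv$ means equality modulo $P^{2m}\mathcal P$.

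**Lemma 5.** *Let $T=\sigma\partial^e+\rho\,\partial^{e-1}+\cdots$, with $\sigma\ne0$, be skew and commute with all $\nabla_n$. Then $e$ is odd, and the symbol $\sigma$ is multiplication by a series $\sum_{i>-2m}\sigma_iP^{-i}$. There is a series $\tau$ such that, for all $n$,*
$$\mathcal T_n\sigma:=\partial_n\sigma-[B_n,\sigma]+e\,B_{n,PX}\,\sigma\equiv B_{n,PP}\,\tau .\tag{4.1}$$

*Proof.* We have $\operatorname{ad}B_n=B_{n,P}\partial-B_{n,X}\partial_P$. The terms of order $e+1$ for $n=2$ show that $\sigma$ commutes with $P$. So $\sigma$ is a multiplication operator. It is then symmetric, and $e$ must be odd.

The terms of order $e$ give $\mathcal T_n\sigma=B_{n,P}\rho-\rho B_{n,P}$. For $n=2$ this says that $\tau=P\rho-\rho P$ is a multiplication operator. The right side is therefore $B_{n,PP}\tau$ for every $n$. □

The series $L^jL_P^e$ solves (4.1), with $\tau=eL^jL_P^{e-1}L_X$. For integers $j\ge0$ and $d$,
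$$\text{the coefficient of }P^{-2}\text{ in }L^jL_P^d\text{ has linear part }\big(j-d(j+1)\big)u_{j+1}.\tag{4.2}$$
This is nonzero unless $j=d=0$. For $j<0$ the series starts with $P^j$. Thus $L^jL_P^d\notin\mathcal P$ unless $j=d=0$.

Put $d_n=\partial_n/n$. On linear expressions, let $y$ be the shift $u_i^{(l)}\mapsto u_{i+1}^{(l)}$.

**Lemma 6.** *Let $\sigma\not\equiv0$ solve (4.1), for any $e$, and suppose that its coefficients have no constant terms. Then its linear part $\sigma^{[1]}$ is nonzero, and $(P-y)^2\sigma^{[1]}\equiv0$. In particular, one of its first two coefficients has a linear term.*

*Proof.* Let $\sigma^{[d]}$ be the part of lowest polynomial degree $d\ge1$. By the case $n=2$, the series $\tau$ has no terms of lower degree.

Encode a product of $d$ factors $u_i^{(l)}$ by the symmetrized product of the monomials $y_\alpha^{i+m-1}\xi_\alpha^l$, $\alpha=1,\dots,d$. The linear part of the flow is $d_nu_i=u'_{i+n-1}$, and it acts as multiplication by $\theta_n=\sum_\alpha\xi_\alpha y_\alpha^{n-1}$. So (4.1) gives
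$$\theta_n\sigma^{[d]}\equiv\theta_1P^{n-1}\sigma^{[d]}+(n-1)P^{n-2}\tau^{[d]} .$$
It follows that, for all $n\ge1$,
$$(\theta_{n+2}-2P\theta_{n+1}+P^2\theta_n)\sigma^{[d]}=\sum_\alpha\xi_\alpha y_\alpha^{n-1}(P-y_\alpha)^2\sigma^{[d]}\equiv0 .$$
The coefficients lie in an integral domain, so the Vandermonde determinant gives $(P-y_\alpha)^2\sigma^{[d]}\equiv0$ for each $\alpha$. If $d\ge2$, this implies $(y_1-y_2)^3\sigma^{[d]}\equiv0$, a contradiction. □

Fix an odd $e\ge-1$. Let $\Sigma_{j,q}$ be the space of solutions of (4.1) of weight $j$ and differential degree $q$.

**Lemma 7.** *For dKP, $\Sigma_{j,0}$ is spanned by $L^jL_P^e$, and $\Sigma_{j,q}=0$ for $q\ge1$.*

*Proof.* Put $u=u_1$, $v=u_2$ and $w=u_3+u^2$. Then
$$B_2=P^2+2u,\qquad B_3=P^3+3uP+3v,\qquad B_4=P^4+4uP^2+4vP+4w+2u^2,$$
$$d_2u=v',\quad d_3u=w',\quad d_2v=w'-uu',\quad d_3v=d_2w=(u_4+2uv)',\quad d_4u=(u_4+3uv)'.$$
The combinations $\frac13\mathcal T_3-P\mathcal T_2$ and $\frac14\mathcal T_4-\frac23P\mathcal T_3+\frac12(P^2-2u)\mathcal T_2$ eliminate $\tau$. Their coefficients of $P^{-2}$ and $P^{-1}$, respectively, give
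$$d_3\sigma_2-2d_2\sigma_3+\sigma_4'-u\sigma_2'-v'\sigma_1+(e+2)u'\sigma_2=0,\tag{4.3}$$
$$d_4\sigma_1-2d_3\sigma_2+d_2\sigma_3-2u(d_2\sigma_1-\sigma_2')-v\sigma_1'+(e+1)v'\sigma_1=0.\tag{4.4}$$

*Case $j<0$.* A constant term can occur only for $q=0$, and we remove it by subtracting a multiple of $L^jL_P^e$. The coefficients $\sigma_1,\sigma_2$ have weight at most 1, so they have no linear terms. Lemma 6 shows that the remainder vanishes.

*Case $j=0$.* By weights and Lemma 6, a nonzero solution is determined by $\sigma_2$. After scaling,
$$\sigma_1=0,\qquad \sigma_2=u^{(q)},\qquad \sigma_3=2v^{(q)}.$$
Then (4.4) reads $(uu')^{(q)}=uu^{(q+1)}$, so $q=0$.

*Case $j\ge1$.* Let $\Gamma$ be the Galilean derivation, which commutes with $\partial$ and has $\Gamma P=1$ and $\Gamma u_i=(i-1)u_{i-1}$. Then
$$\Gamma L=1,\qquad \Gamma B_n=nB_{n-1},\qquad \Gamma\mathcal T_n-\mathcal T_n\Gamma=n\mathcal T_{n-1}.$$
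So $\Gamma$ maps $\Sigma_{j,q}$ to $\Sigma_{j-1,q}$. It suffices to show that this map is injective.

Suppose that $\Gamma\sigma=0$ and $\sigma\ne0$. Let $au_j^{(q)}$ and $bu_{j+1}^{(q)}$ be the linear parts of $\sigma_1$ and $\sigma_2$. From $\Gamma\sigma_1=0$ and $\Gamma\sigma_2=\sigma_1$ we get $(j-1)a=0$ and $jb=a$. Lemma 6 forces $j=1$ and, after scaling,
$$\sigma_1=u^{(q)},\qquad\sigma_2=v^{(q)},\qquad\sigma_3=w^{(q)}+M,$$
where $M$ is quadratic in $u$ and its derivatives. Equation (4.4) becomes
$$(uv)^{(q+1)}+d_2M-vu^{(q+1)}+(e+1)v'u^{(q)}=0 .$$
Let $\gamma$ be the coefficient of $uu^{(q)}$ in $M$.

If $q\ge1$, the monomials $uv^{(q+1)}$ and $v'u^{(q)}$ give $1+\gamma=0$ and $q+e+2+\gamma=0$. Thus $q+e+1=0$, which is impossible for $e\ge-1$.

If $q=0$, we get $2\gamma=-(e+2)$. Then (4.3) says that $e\,uv'$ is a total derivative, which is false because $e\neq0$. □

**Lemma 8.** *For dmKP the conclusion of Lemma 7 holds, except that for $e=-1$ the space $\Sigma_{1,0}$ has the additional generator $P$.*

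*Proof.* For $j\le0$, remove the constant term as before. The first two coefficients $\sigma_{-1},\sigma_0$ have weight at most 0, and Lemma 6 applies.

Let $j\ge1$. We write $Q_n$ for the generators of the dmKP flows and $B_n$ for those of $\lambda=G(\mu)$. Then
$$Q_n(P)=B_n(P+p)-B_n(p),\qquad \partial_np=\big(B_n(p)\big)' .$$
Hence $\bar\sigma=S\sigma$ satisfies the dKP equation (4.1) modulo $\mathcal P$, with $\bar\tau=S\tau-ep'\bar\sigma$. Since $G$ is triangular, $p$ and the coefficients of $\lambda$ are free differential generators of $\mathcal V$.

We claim that $\bar\sigma_{<0}$ does not involve $p$ or its derivatives. Linearize it in $p$ at fixed $\lambda$, with $\delta p=\pi$ and $\partial_n\pi=(B_{n,P}(p)\pi)'$. The result $\dot\sigma$ again solves the dKP equation (4.1). For $n\ge2$, the expression $\partial_n\pi$ has no linear part. The proof of Lemma 6 therefore applies, with $y_1=0$ for the factor $\pi$. If $\dot\sigma\neq0$, its lowest part is thus a multiple of $\pi^{(q)}P^{-1}$ or $\pi^{(q)}P^{-2}$. These have weight at most 0, which proves the claim.

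By Lemma 7 we may now subtract a multiple of $L^jL_P^e$ and assume $\sigma=\sigma_{-1}P+\sigma_0$. If there is no constant term, the linear part is killed by $P^2$ and by $(P-y)^2$. It is then zero, and $\sigma\equiv0$.

Otherwise $j=1$ and $q=0$, and after scaling $\sigma=P+bp$. The linear part of $\mathcal T_3\sigma\equiv3(P+p)\mathcal T_2\sigma$ is
$$3bu_2'+3(1+e)u_1'P=6bu_1'P .$$
So $b=0$ and $e=-1$. This solution exists, since $\mathcal E$ has symbol $2P$. □

**Lemma 9.** *For $j\ge3$, no invariant local bivector has $e=-1$ and $\sigma=L^jL_P^{-1}$.*

*Proof.* Define $\tilde H$ by (3.1) with $r=z^j/k$. It is skew and invariant, and it has this symbol. We compute its nonlocal part.

Write $D^{-1}Y=\sum_n\chi_nL^{-n-1}$, where $Y=\mathcal YA$. Then $\chi_n'=\operatorname{res}(L^nY)$. The $\chi_n$ with $n\le0$ are local, by the proof of Lemma 3. For $n\ge1$ we have $\langle L^n,Y\rangle=-\langle\partial_nL,A\rangle$, so
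$$\chi_n=-\partial^{-1}\operatorname{res}(A\,\partial_nL)+\text{local terms}.$$
Substituting in (3.2) shows that $\tilde H+K$ is local, where
$$KA=\sum_{a+b=j-1,\ a,b\ge1}(\partial_aL)\,\partial^{-1}\operatorname{res}(A\,\partial_bL).$$

Suppose that a local invariant $H$ has the same symbol. By Lemma 5 the order of $H-\tilde H$ is odd, hence at most $-1$. So $H-\tilde H=K$, and $K$ is invariant. The symbol of $K$ is nonzero, since its first entry has quadratic part $\sum ab\,u'_{a-m}u'_{b-m}$. It has no constant or linear terms, which contradicts Lemma 6. □

**Theorem 10.** *Let $\epsilon$ be arbitrary. The invariant local bivectors are exactly the $\Theta_r$ for $m=0$ and the $J_r+cE$ for $m=1$. Here $r\in\mathcal R$ and $c\in\mathbb C$ are unique.*

*Proof.* First let $\epsilon=0$, and let $H\ne0$ have type $(j,s)$. Its order $s_0$ satisfies $0\le s_0\le s$. Then $T$ has odd order $e=s_0-2\ge-1$, and its symbol lies in $\Sigma_{j,s-s_0}$. By Lemmas 7 and 8, $s_0=s$, and the symbol is that of a combination of $H_{z^jk^{s-2}}$ and, for type $(1,1)$, of $E$. By Lemma 9, $z^jk^{s-2}\in\mathcal R$. Subtracting this combination leaves a bivector of the same type and of order less than $s$. By the same argument it vanishes.

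Now let $\epsilon$ be arbitrary. Each power of $\epsilon$ lowers the weight by one and raises the differential degree by one. Hence the components of $H$ with a fixed value $\nu$ of $j+s$ are invariant. The part of such a component with the lowest $s$ is invariant under the dispersionless flows, so it has the form just found. Subtract the corresponding bivector (3.1) and repeat with larger $s$. This expresses the component through $E$ and a series $r_\nu=\sum_sc_sz^{\nu-s}k^{s-2}\in\mathcal R$.

It remains to show that $\sum_\nu r_\nu\in\mathcal R$. Let $z^jk^{s-2}$ be the first term of $r_\nu$, which has the largest $j$. The corresponding part of $H$ has symbol proportional to $L^jL_P^s$. If $j\ge0$, it contributes to $H_{12}$ by (4.2). If $j<0$, it contributes to $H_{1,-j}$. Each entry of $H$ has finitely many homogeneous components. Hence only finitely many terms of $\sum r_\nu$ have $z$-degree above a given bound.

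Uniqueness follows from the linear independence of the symbols. □

## V. Canonical property of the Miura map

It remains to decide which invariant bivectors are Poisson. Put $R=r(\Lambda,D)$ and $Y_i=\mathcal YA_i$.

**Lemma 11.** *Let $H=H_r+cE$, with $c=0$ if $m=0$. Then*
$$-\sum_{\rm cyc}\delta_3\langle A_1,HA_2\rangle=\sum_{\rm cyc}\omega(Y_1,RY_2,RY_3)+\epsilon^2c^2\,\omega(Y_1,Y_2,Y_3).\tag{5.1}$$

*Proof.* Put $W_i=c\,\mathcal EY_i$, $Z_i=RY_i+W_i$ and $\zeta_i=(Z_i)_-$. Then $-\langle A_1,HA_2\rangle=\langle Y_1,Z_2\rangle$ and $\delta_iL=D\zeta_i$.

The derivation $\hat\delta_i=\delta_i+\operatorname{ad}\zeta_i$ kills $L$, so it commutes with $R$. The operator $\mathcal E$ commutes with $\delta_i$. By skewness,
$$\delta_3\langle Y_1,Z_2\rangle=\langle\hat\delta_3Y_1,Z_2\rangle-\langle\hat\delta_3Y_2,Z_1\rangle-\omega(Y_1,W_2,\zeta_3)-\omega(Y_2,\zeta_3,W_1).$$
Since $\mathcal E$ commutes with $\operatorname{ad}\mathfrak g_+$ modulo $\mathfrak g_+$, we may replace $\zeta_3$ by $Z_3$ in the last two terms.

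Varying $Y_1=[L,A_1]^+$ gives $\hat\delta_3Y_1=(D[\zeta_3,A_1])^++[\zeta_3,Y_1]^-$. Thus
$$\langle\hat\delta_3Y_1,Z_2\rangle=-\omega(A_1,D\zeta_2,\zeta_3)+\omega(Y_1,(Z_2)_+,\zeta_3).$$
Antisymmetrize in the indices 2 and 3. The first terms give $\omega(DA_1,\zeta_2,\zeta_3)=\omega(Y_1,\zeta_2,\zeta_3)$. Since $\omega(Y_1,\mathfrak g_+,\mathfrak g_+)=0$, we obtain
$$\langle\hat\delta_3Y_1,Z_2\rangle-\langle\hat\delta_2Y_1,Z_3\rangle=\omega(Y_1,Z_2,Z_3).$$
The left side of (5.1) is therefore the cyclic sum of
$$\omega(Y_1,Z_2,Z_3)-\omega(Y_1,W_2,Z_3)-\omega(Y_1,Z_2,W_3)=\omega(Y_1,RY_2,RY_3)-\omega(Y_1,W_2,W_3).$$
Lemma 2 evaluates the last term. □

For $0\ne f\in z^2\mathbb C[[z^{-1}]]$ and $\kappa\in\mathbb C$, define Laurent series in $k$ by
$$t=k\int_{-1/2}^{1/2}\frac{d\theta}{f(z+\epsilon k\theta)},\qquad r_{f,\kappa}=\kappa\coth(\kappa t),\qquad r_{f,0}=\frac1t .\tag{5.2}$$
We call $(f,\kappa)$ **admissible** if $\kappa=0$ or $\deg f\in\{1,2\}$. We also admit the pair $(0,0)$, with $r_{0,0}=0$.

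**Lemma 12.** *The series $r_{f,\kappa}$ lies in $\mathcal R$ exactly when $(f,\kappa)$ is admissible. In that case*
$$\sum_{\rm cyc}\omega(Y_1,RY_2,RY_3)=-\kappa^2\omega(Y_1,Y_2,Y_3).$$

*Proof.* Let $f\ne0$. We have
$$t=\frac kf\Big(1+\sum_{i\ge1}O(z^{-2i})k^{2i}\Big),\qquad r_{f,\kappa}=\sum_{l\ge0}\beta_l\kappa^{2l}t^{2l-1},$$
with all $\beta_l\neq0$. The contribution of the $l$th term to the coefficient of $k^{2n-1}$ has $z$-degree at most $-(2l-1)\deg f-2(n-l)$. For admissible pairs this is at most $\deg f-2n$, so the series lies in $\mathcal R$. If $\kappa\ne0$ and $\deg f\le0$, the term $l=n$ dominates and has nonnegative degree for every $n\ge1$. The series is then not in $\mathcal R$.

Let $\varphi$ be a primitive of $1/f$. The operators $\Lambda\pm\epsilon D/2$ are left and right multiplication by $L$. Hence $t(\Lambda,D)=\operatorname{ad}\varphi(L)$ is a derivation. This remains true for a logarithmic term of $\varphi$. Indeed, let $x_1,x_2,x_3$ insert $L$ to the left, in the middle and to the right of a product. The Leibniz rule is then the identity $\log(x_1/x_3)=\log(x_1/x_2)+\log(x_2/x_3)$.

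The derivation is skew, because $t$ is odd in $k$. So its actions $t_1,t_2,t_3$ on the three arguments of $\omega$ satisfy $t_1+t_2+t_3=0$. Under this condition the addition formula gives $\sum_{\rm cyc}\kappa\coth(\kappa t_2)\,\kappa\coth(\kappa t_3)=-\kappa^2$. □

**Lemma 13.** *Let $r\in\mathcal R$, and suppose that $\sum_{\rm cyc}\omega(Y_1,RY_2,RY_3)=0$ for all $Y_i\in\mathcal P$. Then $r=r_{f,\kappa}$ for an admissible pair.*

*Proof.* Take $L=L(P)$ independent of $X$, and $Y_i=\exp(\xi_iX)g_i(P)$ with $\xi_i\neq0$ and $\xi_1+\xi_2+\xi_3=0$. Then
$$\omega(Y_1,Y_2,Y_3)=\operatorname{res}\ g_1(P-\epsilon\xi_1)\,\frac{g_2(P+\epsilon\xi_3)g_3(P)-g_2(P)g_3(P+\epsilon\xi_2)}{\epsilon}.$$
Left and right multiplication by $L$ multiply $g_i$ by $L(P+\epsilon\xi_i)$ and $L(P)$. So $R$ multiplies each $g_i$ by a series.

Subtract the hypothesis for $(g_1,1,P)$ from the hypothesis for $(g_1,P+\epsilon\xi_2,1)$. The result is $-\xi_1\operatorname{res}\big(g_1(P-\epsilon\xi_1)\,C\big)=0$, where $C=r_1r_2+r_2r_3+r_3r_1$ and
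$$r_1=r\big(z-\tfrac\epsilon2k_1,\,k_1\big),\quad r_2=r\big(z+\tfrac\epsilon2(k_3-k_1),\,-k_1-k_3\big),\quad r_3=r\big(z+\tfrac\epsilon2k_3,\,k_3\big).$$
Here we substitute
$$z=L(P),\qquad k_1=\frac{L(P)-L(P-\epsilon\xi_1)}\epsilon,\qquad k_3=\frac{L(P+\epsilon\xi_3)-L(P)}\epsilon .$$
As $g_1$ is any polynomial, the substitution makes $C$ a polynomial in $P$, for every $L$.

Since $r$ is odd in $k$, the poles of $C$ at $k_1=0$, $k_3=0$ and $k_1+k_3=0$ cancel. Thus $C=\sum C_{j,d}(k_1,k_3)z^j$, where $C_{j,d}$ is a homogeneous polynomial of degree $d$.

Suppose that $C\neq C_{0,0}$, and take the least $d$ occurring in the difference. Since $k_i=\xi_iL_P+O(\xi^2)$, the part of the difference of degree $d$ in $\xi$ is $\sum_jC_{j,d}(\xi_1,\xi_3)L^jL_P^d$, with $(j,d)\ne(0,0)$. Its terms have different weights, so each must be a polynomial in $P$. This contradicts the remark after (4.2). Hence $C$ is a constant, say $-\kappa^2$.

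Let $f$ be the residue of $r$ at $k=0$. Letting $k_3\to0$ and shifting $z$ gives
$$f\big(z+\tfrac\epsilon2k\big)\big(\partial_k+\tfrac\epsilon2\partial_z\big)r=\kappa^2-r^2 .\tag{5.3}$$
If $f=0$, then $r$ is constant and odd, so $r=0$. If $f\neq0$, then $r_{f,\kappa}$ solves (5.3). If two solutions with residue $f$ first differ by $g(z)k^n$, with $n\ge1$, then (5.3) gives $(n+2)fg=0$. So $r=r_{f,\kappa}$, and Lemma 12 gives admissibility. □

We can now state the main theorem.

**Theorem 14.** *Let $\epsilon\in\mathbb C$, and define bivectors by (3.1) and (5.2).*

*(a) The Hamiltonian structures of KP (of dKP if $\epsilon=0$) are exactly the $\Theta_{r_{f,\kappa}}$ with $(f,\kappa)$ admissible.*

*(b) The Hamiltonian structures of mKP (of dmKP if $\epsilon=0$) are exactly the $J_{r_{f,\kappa}}+cE$ with $(f,\kappa)$ admissible and $\kappa^2=\epsilon^2c^2$.*

*(c) The Miura map is canonical for every structure in (b). It sends $J_{r_{f,\kappa}}+cE$ to $\Theta_{r_{f,\kappa}}$.*

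*Each structure determines its parameters $f$, $\kappa^2$ and, in (b), $c$.*

*Proof.* By Theorem 10 we need only consider $H_r+cE$. The form $\omega$ vanishes on $\mathcal P$, and $\mathcal Y$ is bijective on the test exponentials. If the bivector is Poisson, Lemmas 11 and 13 therefore give $r=r_{f,\kappa}$ with an admissible pair. For such $r$, Lemma 12 turns the right side of (5.1) into
$$(\epsilon^2c^2-\kappa^2)\,\omega(Y_1,Y_2,Y_3),\qquad Y_i\in\mathfrak g_+^\perp .$$
For $m=0$ this is zero, which proves (a). For $m=1$ we have
$$\omega\big(P^{-1}\circ\exp(\xi_1X),\ \exp(\xi_2X)P,\ \exp(\xi_3X)\big)=\xi_3\ne0,$$
which proves (b). Part (c) is Theorem 4. The last statement follows from Theorem 10 and (5.3). □

**Corollary 15.** *For $\epsilon\ne0$, every Hamiltonian structure of KP lifts through the Miura map. It has two lifts if $\kappa\neq0$ and one lift if $\kappa=0$.*

*For $\epsilon=0$, the Hamiltonian structures of dmKP are the operators*
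$$A\mapsto f(\mu)[\mu,A]_{\ge-1}-\big[\mu,(f(\mu)A)_{\ge1}\big]+2c\,\mu_P\operatorname{res}[\mu,A],\qquad f\in z^2\mathbb C[[z^{-1}]],\ c\in\mathbb C .$$
*They are all of DN type and mutually compatible. A structure of dKP lifts if and only if it is of DN type, and its lifts then form a line parallel to $E$. All other structures of dKP have entries of unbounded order.*

*Proof.* Solve $\kappa^2=\epsilon^2c^2$ for $c$, and use (3.2). At $\epsilon=0$ the dmKP structures form a vector space, so they are compatible. For $\epsilon=0$ and $\kappa\ne0$, the series $\kappa\coth(\kappa k/f)$ contains every positive odd power $k^n$. Each of these contributes a component of order and differential degree $n+2$. □

For example, take $f=z$. Then $r=z/k+(\kappa^2/3-\epsilon^2/12)\,k/z+O(z^{-3})$, and
$$(\Theta_r)_{11}=2u_1\partial+u_1'+\Big(\frac{\kappa^2}3-\frac{\epsilon^2}{12}\Big)\partial^3 .$$
For $\epsilon=1$ and $\kappa=q/2$ this is, up to normalization, the Virasoro bracket of the family in [8, 9]. For $\epsilon=0$, it shows that all dKP flows are Hamiltonian for a local bracket with any prescribed Virasoro central term. This bracket comes from dmKP only when the central term is zero.

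## VI. Concluding remarks

We have listed all local Hamiltonian structures of dKP, dmKP, KP and mKP, and we have computed the Miura map on this list. The relation $\kappa^2=\epsilon^2c^2$ shows how the dispersionless limit differs from the dispersive case. For $\epsilon\neq0$ the map is a branched double cover. At $\epsilon=0$ it becomes a linear projection onto the DN structures, with kernel spanned by $E$.

Three questions remain open.

(1) We assumed differential polynomial coefficients and invariance under all flows. Does the list change if the coefficients are smooth functions, or if only the second flow is required to preserve the bracket?

(2) The Harry Dym hierarchy corresponds to $m=2$. The leading coefficient of its Lax operator is not constant, so Lemma 6 does not apply directly. What are its Hamiltonian structures?

(3) Do the dKP structures with $\kappa\ne0$ have a description in terms of the twistor data used in [1]?
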